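\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pic}{\mathrm{Pic}_F^0}
\newcommand{\To}{\mathrm{T}^0}
\DeclareMathOperator{\Tr}{Tr}

\title[The maximum of the size function]{The maximum of the size function for quadratic extensions of complex quadratic fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The size function $h^0$ plays for a number field the role that the dimension of a Riemann--Roch space plays for a curve. Tran proved that, for a quadratic extension of a complex quadratic field, it is largest at the trivial Arakelov class and nowhere else. We give a short proof by Fourier series, which treats all these fields at once and needs no computer.
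\end{abstract}

\maketitle

\section{Introduction}
The size function $h^0$ of a number field $F$ goes back to van der Geer and Schoof \cite{GS}. They made the following prediction about its values on the Arakelov class group $\Pic$.

\textit{Conjecture}. If $F$ is a Galois extension of $\mathbb{Q}$ or of a complex quadratic field, then no class in $\Pic$ has a larger value of $h^0$ than the trivial class.

The quadratic case is due to Francini \cite{F1}, who reached the same conclusion for some pure cubic fields \cite{F2}. Cyclic cubic fields were treated by Tran and Tian \cite{TT}, and imaginary cyclic sextic fields by Tran, Tian and Feaver \cite{TTF}. Here we give a new proof of the main result of Tran's paper \cite{T}.

\begin{thm}[Tran]\label{main}
Suppose that $F$ has degree $2$ over a complex quadratic field, and let $D_0=(O_F,1)$. Then $h^0(D)<h^0(D_0)$ for every nontrivial class $D\in\Pic$.
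\end{thm}

The difficulty lies on the identity component $\To$ of $\Pic$, which is a circle. The proof in \cite{T} builds on Francini's method. It cuts the circle into three ranges, counts short lattice vectors, and estimates a second derivative near $D_0$. Fields with a small fundamental unit need a separate treatment, which involves an enumeration up to discriminant $16384$ and machine computations in $19$ fields.

We expand $e^{h^0}$ in a Fourier series on $\To$ instead. The Galois symmetry makes it a cosine series, so the maximum would be at $D_0$ if all coefficients were positive. This is nearly the case. The coefficients of frequency at most $12.5$ are positive, because in each of them the units outweigh all other elements. The lowest nonzero frequency always lies in this range. The remaining terms are small enough to be absorbed by means of the inequality $|\sin(\alpha+\beta)|\le|\sin\alpha|+|\sin\beta|$. The only arithmetic estimates needed are $\zeta_F(4)<1.4$ and the bound $R>0.52$ for the regulator, and each takes a few lines.

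The use of the symmetry and the separation of $\To$ from the other components are taken from \cite{T}, where a slightly better regulator bound comes out of the enumeration. Expanding a theta series along the torus of units is an idea of Hecke \cite{H}. The coefficients involve Bessel functions of imaginary order, which we estimate by two classical devices: a shift of contour and a comparison argument for the differential equation. See \cite{BST} for a thorough study of such bounds.

Section \ref{prelim} fixes the notation and Section \ref{results} contains three lemmas. Theorem \ref{main} is proved for classes outside $\To$ in Section \ref{case1} and for classes on $\To$ in Section \ref{case2}.

\section{Preliminaries}\label{prelim}
We state the definitions only for the fields of Theorem \ref{main}. The general theory is in \cite{S,GS}.

Fix $K\subset F\subset\mathbb{C}$ with $K$ complex quadratic and $[F:K]=2$. Write $x\mapsto x'$ for the nontrivial automorphism of $F$ over $K$. The embeddings $x\mapsto x$ and $x\mapsto x'$ agree on $K$, so they are not complex conjugate. Hence they represent the two infinite primes of $F$, and the absolute norm is $N(x)=|xx'|^2$.

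The unit group $O_F^*$ has rank $1$. Let $\omega$ be the number of roots of unity in $F$ and let $\varepsilon$ be a fundamental unit with $|\varepsilon|>1$. Then $|\varepsilon'|=1/|\varepsilon|$, and the regulator is $R=2\log|\varepsilon|$.

\subsection{Arakelov divisors}
\begin{defi}
An \textit{Arakelov divisor} $D=(I,u)$ consists of a fractional ideal $I$ and a pair $u=(u_1,u_2)$ of positive real numbers. It has \textit{degree $0$} if $(u_1u_2)^2N(I)=1$.
\end{defi}
Divisors form a group under componentwise multiplication. The \textit{principal} ones are $(f)=(f^{-1}O_F,(|f|,|f'|))$ with $f\in F^*$.

\subsection{The Arakelov class group}
\begin{defi}
The group $\Pic$ consists of the divisors of degree $0$, taken modulo principal divisors. The classes whose ideal is principal form the subgroup $\To$.
\end{defi}
Every class on $\To$ contains a divisor
$$D_t=(O_F,(e^{t/2},e^{-t/2})),\qquad t\in\mathbb{R}.$$
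This class is trivial exactly when $t\in R\mathbb{Z}$, since $(\varepsilon^m)=D_{mR}$.

\subsection{The function $h^0$}
For $D=(I,u)$ and $x\in I$, put $\|x\|_D^2=2u_1^2|x|^2+2u_2^2|x'|^2$. The quantities
$$k^0(D)=\sum_{x\in I}e^{-\pi\|x\|_D^2}\qquad\text{and}\qquad h^0(D)=\log k^0(D)$$
depend only on the class of $D$. The substitution $x\mapsto x'$ shows that
\begin{equation}\label{sym}
k^0(D_t)=k^0(D_{-t}).
\end{equation}

\section{Some results}\label{results}
We begin by grouping the terms of $k^0(D)$ into orbits under the units. For each integer $n\ge1$, let
$$\Phi_n(t)=\sum_{m\in\mathbb{Z}}e^{-4\pi\sqrt{n}\cosh(t+mR)}.$$

\begin{lem}\label{orbits}
Let $D=(I,u)$ have degree $0$, and let $X$ be a set of representatives for $I\setminus\{0\}$ modulo $O_F^*$. Put $t=\log(u_1/u_2)$, $n(x)=N(xI^{-1})$ and $\ell(x)=\log|x/x'|$. Then
$$k^0(D)=1+\omega\sum_{x\in X}\Phi_{n(x)}(t+\ell(x))
\qquad\text{and}\qquad
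\sum_{\substack{x\in X\\ n(x)>1}}n(x)^{-4}<0.4 .$$
\end{lem}
\begin{proof}
The numbers $u_1|x|$ and $u_2|x'|$ have product $\sqrt{n(x)}$ and quotient $e^{t+\ell(x)}$. Therefore
$$\|x\|_D^2=4\sqrt{n(x)}\cosh(t+\ell(x)).$$
Multiplying $x$ by a root of unity times $\varepsilon^m$ preserves $n(x)$ and adds $mR$ to $\ell(x)$. This gives the formula for $k^0(D)$.

The ideals $xI^{-1}$ with $x\in X$ are integral and distinct, so the second sum is at most $\zeta_F(4)-1$. At most four primes of $F$ lie above each rational prime. The Euler product thus gives $\zeta_F(4)\le\zeta(4)^4=(\pi^4/90)^4<1.4$.
\end{proof}

Each $\Phi_n$ has period $R$, so its frequencies are the multiples of
$$\delta=2\pi/R.$$

\begin{lem}\label{reg}
We have $R>0.52$, and hence $\delta<12.5$.
\end{lem}
\begin{proof}
Let $a=|\varepsilon|^2+|\varepsilon'|^2=2\cosh R$ and $b=2\operatorname{Re}(\overline{\varepsilon}\varepsilon')$. Then $a>2\ge|b|$, and both
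$$a+b=N_{K/\mathbb{Q}}(\varepsilon+\varepsilon')\qquad\text{and}\qquad
ab=\Tr_{K/\mathbb{Q}}\big((\varepsilon^2+\varepsilon'^2)\,\overline{\varepsilon\varepsilon'}\big)$$
lie in $\mathbb{Z}$. So does $(a-2)(2-b)=2(a+b)-ab-4$.

Suppose that $a\le2.3$. Then $a\notin\mathbb{Z}$, so $b\ne2$. Also $a+b\ge1$, so $b\ge-1.3$. It follows that $0<(a-2)(2-b)\le0.3\cdot3.3<1$, a contradiction. Hence $e^{R^2/2}\ge\cosh R>1.15$, which implies $R>0.52$.
\end{proof}

The Fourier coefficients of $\Phi_n$ will be expressed by the function
$$W_\nu(r)=\sqrt2\,e^{4\pi}\int_{-\infty}^{\infty}e^{-4\pi r\cosh y+i\nu y}\,\mathrm{d}y\qquad(\nu\in\mathbb{R},\ r>0),$$
which is real and is even in $\nu$. In terms of the modified Bessel function, $W_\nu(r)=2\sqrt2\,e^{4\pi}K_{i\nu}(4\pi r)$ \cite[10.32.9]{N}. We use two standard facts \cite[10.25.1, 10.25.3]{N}: the function $w=K_{i\nu}(z)$ satisfies $z^2w''+zw'=(z^2-\nu^2)w$, and $w\sim\sqrt{\pi/(2z)}\,e^{-z}$ as $z\to+\infty$. For $v(r)=\sqrt{r}\,W_\nu(r)$ they read
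\begin{equation}\label{ode}
v''=qv\qquad\text{and}\qquad v(r)\sim e^{-4\pi(r-1)}\quad(r\to\infty),
\end{equation}
where
$$q(r)=16\pi^2\Big(1-\frac{\lambda}{r^2}\Big),\qquad\lambda=\frac{\nu^2+1/4}{16\pi^2}.$$
The threshold $12.5$ is chosen so that $\lambda<1$ for $0\le\nu\le12.5$.

\begin{lem}\label{bessel}
Let $n\ge1$ be an integer and let $\nu\ge0$.
\begin{itemize}
\item[i)] We have $|W_\nu(\sqrt n)|\le450\,e^{-\nu}n^{-4}$.
\item[ii)] If $\nu\le12.5$, then
$$0<W_\nu(\sqrt n)\le n^{-4}W_\nu(1)\qquad\text{and}\qquad W_\nu(1)\ge e^{-(\nu^2+1)/22}.$$
\end{itemize}
\end{lem}
\begin{proof}
The factor $n^{-4}$ arises in the same way in both parts. If $\psi$ is convex on $[1,\infty)$ with $\psi(1)=0$ and $\psi(\sqrt2)\ge2.6$, then
\begin{equation}\label{power}
r^{-1/2}e^{-\psi(r)}\le n^{-4}\qquad\text{for }r=\sqrt n .
\end{equation}
Indeed, the convex function $\psi(r)-7.5\log r$ is zero at $1$ and positive at $\sqrt2$, so it is positive for all $r\ge\sqrt2$.

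i) Since $1<\pi/2$, we may move the line of integration to $\operatorname{Im}y=1$. With $\beta=4\pi\cos1=6.789\ldots$ and $\cosh y\ge1+y^2/2$, we obtain
$$|W_\nu(r)|\le\sqrt2\,e^{4\pi-\nu}\int_{-\infty}^{\infty}e^{-\beta r\cosh y}\,\mathrm{d}y
\le\frac{e^{4\pi-\beta}}{\sqrt{\cos1}}\;e^{-\nu}\,r^{-1/2}e^{-\beta(r-1)}.$$
The fraction is less than $324/0.72=450$. Now apply \eqref{power} with $\psi(r)=\beta(r-1)$, for which $\psi(\sqrt2)>2.8$.

ii) Here $q$ is positive and increasing on $[1,\infty)$. By \eqref{ode}, the function $v$ is positive for large $r$. If it had a largest zero $r_0\ge1$, it would be positive and convex on $(r_0,\infty)$ with limit $0$ at both ends, which is impossible. So $v$ is positive and convex on $[1,\infty)$. As $v\to0$, we have $v'\le0$ and $v'\to0$. Therefore
$$v'(r)^2=\int_r^\infty q(s)\big(-2v(s)v'(s)\big)\,\mathrm{d}s\ge q(r)v(r)^2.$$
By the concavity of the square root, this gives
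$$-\frac{v'(r)}{v(r)}\ge4\pi\sqrt{1-\lambda r^{-2}}\ge4\pi\Big(1-\lambda+\lambda\sqrt{1-r^{-2}}\Big).$$
Let
$$\varphi(r)=\int_1^r\sqrt{1-s^{-2}}\,\mathrm{d}s=\sqrt{r^2-1}-\arccos(1/r).$$
This function is convex and $\varphi(r)\le r-1$. Integrating from $1$ to $r$, we find
\begin{equation}\label{decay}
\log\frac{v(1)}{v(r)}\ge4\pi\big((1-\lambda)(r-1)+\lambda\varphi(r)\big)\ge4\pi\varphi(r).
\end{equation}
Since $4\pi\varphi(\sqrt2)=4\pi-\pi^2>2.6$, the first claim follows from \eqref{power} with $\psi=4\pi\varphi$.

For the second claim, let $r\to\infty$ in the first inequality of \eqref{decay}. We have $\log v(r)+4\pi(r-1)\to0$ and $r-1-\varphi(r)\to\pi/2-1$. Hence
$$\log W_\nu(1)\ge-4\pi\lambda\Big(\frac{\pi}{2}-1\Big)=-\Big(\nu^2+\frac14\Big)\Big(\frac18-\frac1{4\pi}\Big)\ge-\frac{\nu^2+1}{22},$$
where the last step uses $\pi<22/7$.
\end{proof}

\section{Case 1: $D$ lies outside $\To$}\label{case1}
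\begin{prop}\label{off}
Every class $D\in\Pic$ outside $\To$ satisfies $k^0(D)<k^0(D_0)$.
\end{prop}
\begin{proof}
Let $y\in\mathbb{R}$. On either side of $0$, the successive points of $y+R\mathbb{Z}$ have absolute values at least $0,R,2R,\dots$. So $\Phi_1(y)\le2\Phi_1(0)$. Since $\cosh\ge1$ and $\sqrt n-1\ge\frac12\log n$, we get
$$\Phi_n(y)\le e^{-4\pi(\sqrt n-1)}\Phi_1(y)\le2n^{-4}\Phi_1(0).$$
The ideal of $D$ is not principal, so $n(x)>1$ for every $x$ in Lemma \ref{orbits}. That lemma, applied to $D$ and then to $D_0$, yields
\[k^0(D)\le1+0.8\,\omega\,\Phi_1(0)<1+\omega\,\Phi_1(0)\le k^0(D_0).\qedhere\]
\end{proof}

\section{Case 2: $D$ lies on $\To$}\label{case2}
It remains to establish the following.
\begin{prop}\label{on}
If $t\notin R\mathbb{Z}$, then $k^0(D_t)<k^0(D_0)$.
\end{prop}

Fix such a $t$ and put $s_j=\sin^2(j\pi t/R)$ for $j\ge1$. We measure the low and the high frequencies by
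$$L=\sum_{0<j\delta\le12.5}e^{-(j^2\delta^2+1)/22}\,s_j\qquad\text{and}\qquad H=\sum_{j\delta>12.5}e^{-j\delta}s_j.$$
By Lemma \ref{reg}, the index $j=1$ belongs to the first sum. As $s_1>0$, we have $L>0$.

\begin{lem}\label{absorb}
We have $H\le L/1200$.
\end{lem}
\begin{proof}
Every index $m$ occurring in $H$ is at least $2$. The inequality $|\sin(\alpha+\beta)|\le|\sin\alpha|+|\sin\beta|$ gives
$$s_m\le2s_{\lfloor m/2\rfloor}+2s_{\lceil m/2\rceil}.$$
A given $s_j$ appears on the right only for $m=2j-1,\,2j,\,2j+1$, with coefficients $2,4,2$. In each case $m\ge3j/2$, because $m\ge2$. Thus
$$H\le8\sum_{j\ge1}e^{-M(j\delta)}s_j,\qquad\text{where } M(\nu)=\max(12.5,\,3\nu/2).$$
For $\nu>12.5$ we have $M(\nu)-\nu>6>\log400$. On $[0,12.5]$, the function $M(\nu)-(\nu^2+1)/22$ decreases up to $\nu=25/3$ and increases afterwards. Its minimum is $9.29\ldots$, which exceeds $\log10^4=9.21\ldots$. Therefore
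$$H\le\frac{8}{10^4}\,L+\frac{8}{400}\,H,$$
that is, $H\le L/1225$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{on}]
By Poisson summation,
$$\Phi_n(y)=\frac{1}{\sqrt2\,e^{4\pi}R}\sum_{j\in\mathbb{Z}}W_{j\delta}(\sqrt n)\cos(j\delta y).$$
Insert this in Lemma \ref{orbits}, with $I=O_F$ and $1\in X$. The resulting double series converges absolutely by Lemma \ref{bessel} i). By \eqref{sym} we may average over $t$ and $-t$, which replaces $\cos(j\delta(t+\ell(x)))$ by $\cos(j\delta t)\cos(j\delta\ell(x))$. Since $1-\cos(j\delta t)=2s_j$, we arrive at
\begin{equation}\label{fourier}
k^0(D_0)-k^0(D_t)=\frac{2\sqrt2\,\omega}{e^{4\pi}R}\sum_{j\ge1}c(j\delta)\,s_j,
\end{equation}
where
$$c(\nu)=W_\nu(1)+\sum_{\substack{x\in X\\ n(x)>1}}W_\nu\big(\sqrt{n(x)}\big)\cos(\nu\ell(x)).$$
Lemmas \ref{orbits} and \ref{bessel} show that
\begin{align*}
c(\nu)&\ge(1-0.4)\,W_\nu(1)\ge0.6\,e^{-(\nu^2+1)/22}&&\text{for }0\le\nu\le12.5,\\
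|c(\nu)|&\le(1+0.4)\cdot450\,e^{-\nu}=630\,e^{-\nu}&&\text{for }\nu>12.5.
\end{align*}
By Lemma \ref{absorb}, the sum in \eqref{fourier} is therefore at least
\[0.6\,L-630\,H\ge(0.6-0.525)\,L>0.\qedhere\]
\end{proof}

Propositions \ref{off} and \ref{on} together prove Theorem \ref{main}.

\begin{rem}
The same proof applies to a totally complex cyclic quartic field, although such a field has no complex quadratic subfield. Let $x\mapsto x'$ be a generator of its Galois group. Then $x''=\overline{x}$, so this map exchanges the two infinite primes and \eqref{sym} holds. Lemma \ref{reg} holds as well, because $2\cosh R$ is the trace of $\varepsilon\overline{\varepsilon}$ from the real quadratic subfield and is thus an integer greater than $2$. The field $K$ was used nowhere else.
\end{rem}

\end{document}
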